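# Gaps Between Zeros of Discrete Orthogonal Polynomials: A Counterpart of Sturm's Convexity Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the convexity problem for the zeros of the Charlier, Meixner and Krawtchouk polynomials. For every degree and all admissible parameters, the gaps between consecutive zeros are monotone or have a single turning point. We give explicit parameter regions in which the gaps increase strictly, and show that these regions are asymptotically sharp. For the binary Krawtchouk polynomial of degree $n$ and length $N$, the gaps grow from the centre to the ends if $n<N/2$ and shrink if $n>N/2$. The proof combines a product formula of Nicholson–Watson type with a Wronskian comparison in the Mellin variable. A separate argument treats the symmetric Hahn polynomials with $-1<\alpha\le1$, including the discrete Chebyshev polynomials.

*2020 Mathematics Subject Classification.* Primary 33C45; Secondary 34C10, 39A21.

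## 1. Introduction

We use the normalisations of [10] for the Charlier, Meixner and Krawtchouk polynomials:

$$C_n(x;a)={}_2F_0(-n,-x;\,;-1/a),\qquad a>0,$$

$$M_n(x;\beta,c)={}_2F_1(-n,-x;\beta;1-1/c),\qquad \beta>0,\ 0<c<1,$$

$$K_n(x;p,N)={}_2F_1(-n,-x;-N;1/p),\qquad 0<p<1,\ n\le N.$$

Throughout, $n\ge3$. The zeros are simple and lie in $(0,\infty)$, and in $(0,N)$ in the last case. We denote them by $x_1<\dots<x_n$ and put

$$g_k=x_{k+1}-x_k,\qquad 1\le k\le n-1.$$

This paper determines how $g_k$ varies with $k$ when the degree and the parameters are fixed.

For differential equations the question goes back to Sturm [17]. His convexity theorem says that the gaps between the zeros of a solution of $y''+qy=0$ increase where $q$ decreases, and decrease where $q$ increases. Applications to the classical polynomials are given by Szegő [18, Chapter 6], by Deaño, Gil and Segura [4], and by Jordaan and Toókos [8]. In particular, the gaps of the Hermite and Laguerre polynomials have at most one turning point. Both families are limits of discrete ones, which leads to the following problem.

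**Problem 1.1.** *Do the gaps of the Charlier, Meixner and Krawtchouk polynomials have at most one turning point? For which parameters are the zeros convex, that is, $g_1<g_2<\dots<g_{n-1}$?*

Sturm's argument does not transfer. These polynomials satisfy difference equations, whose solutions can be combined with arbitrary $1$-periodic coefficients. The equation alone therefore does not control the position of a zero between lattice points, while $g_k-g_{k-1}$ can be far smaller than one lattice step.

The closest earlier work is that of Gishe and Toókos [7]. They proved comparison and convexity theorems for difference equations and deduced estimates for the second differences of the Hahn and Meixner zeros. Chihara and Stanton [3] and Krasikov and Zarkh [11] obtained lower bounds for the gaps. Dependence on the parameters and bounds for individual zeros are studied in [1, 2, 15], and the limiting zero distributions in [12, 13]. To our knowledge, the signs of the second differences at finite degree have remained undetermined, even for $p=1/2$.

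We write each polynomial as the imaginary part of a contour integral and study the argument of that integral. The model is the pair of formulas of Nicholson and Watson for Bessel functions [19, §13.73]. Lorch and Szego [14] used Nicholson's formula to study differences of Bessel zeros, and Durand [5] found analogues for Gegenbauer functions. Here the variable is a parameter of a hypergeometric function, so the phase satisfies no second-order differential equation that we can use directly. We recover differential identities after inverting a Mellin transform.

Section 2 states the results. Section 3 expresses the derivative of the phase as a weighted mean of a function $R$, and Section 4 determines the shape of $R$. Problem 1.1 is answered in Section 5. Section 6 treats the symmetric Hahn polynomials, and Section 7 proves sharpness.

## 2. Main results

We say that the gaps form a *valley* if

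$$g_k<\max\{g_{k-1},g_{k+1}\},\qquad 2\le k\le n-2.$$

Equivalently, they decrease strictly and then increase strictly, with at most one tie at the minimum. Either part may be absent. They form a *peak* if the numbers $-g_k$ form a valley.

**Theorem 2.1.** *The gaps of $C_n(x;a)$ and of $M_n(x;\beta,c)$ form a valley for all admissible parameters. They increase strictly if $a\le n+1$ in the Charlier case, and if $c(n+\beta-1)\le n+1$ in the Meixner case.*

**Theorem 2.2.** *Let $0<p\le1/2$. The gaps of $K_n(x;p,N)$ behave as follows.*

1. *If $n+1<p(N+2)$, they form a valley.*
2. *If $p(N+2)\le n+1\le(1-p)(N+2)$, they increase strictly, unless $p=1/2$. In that case $n=N/2$ and every gap equals $2$.*
3. *If $n+1>(1-p)(N+2)$, they form a peak.*

The case $p>1/2$ follows by reversing the order of the gaps, since $K_n(N-x;1-p,N)$ is a constant multiple of $K_n(x;p,N)$. For $p=1/2$, symmetry determines every sign.

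**Corollary 2.3.** *For $K_n(x;1/2,N)$ and $(n+1)/2<k\le n-1$, the number $x_{k+1}-2x_k+x_{k-1}$ has the sign of $N-2n$.*

For the Hahn polynomials $Q_n(x;\alpha,\alpha,N)$ we obtain the discrete form of the ultraspherical theorem [8, Theorem 5.1], on the same parameter range.

**Theorem 2.4.** *Let $-1<\alpha\le1$ and $n\le N$. The zeros of $Q_n(x;\alpha,\alpha,N)$ satisfy*

$$x_{k+1}-2x_k+x_{k-1}<0,\qquad (n+1)/2<k\le n-1.$$

We treat the first three families together, using the following parameters.

| Family | $\kappa$ | $a$ |
|---|---|---|
| Charlier | $0$ | $a$ |
| Meixner | $-c$ | $c(n+\beta-1)$ |
| Krawtchouk, $p\le1/2$ | $p/(1-p)$ | $\kappa(N-n+1)$ |

With $\kappa_+=\max\{\kappa,0\}$, the convexity conditions of Theorems 2.1 and 2.2 become

$$\kappa_+^2(n+1)\le a\le n+1,\qquad \kappa<1. \tag{2.1}$$

Neither bound can be improved to leading order.

**Proposition 2.5.** *Fix $\kappa\in(-1,1]$, and let $n\to\infty$ with $a/n\to\lambda\in(0,\infty)$. If $\lambda>1$ or $\lambda<\kappa_+^2$, then the gaps are not monotone for all sufficiently large $n$.*

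## 3. The phase function and a product formula

Fix real numbers $-1<\kappa\le1$, $a>0$ and $\nu>2$, and put $d=a+(\nu+1)\kappa$. If $\kappa\ge0$, let $L=\infty$. If $\kappa<0$, let $L=1/|\kappa|$ and $\gamma=a/|\kappa|$, and assume that $\gamma>\nu$. Using principal branches, define

$$\omega(w)=(1+\kappa w)^{-a/\kappa},\qquad \chi(w)=(1+\kappa w)^{-d/\kappa},\qquad f(w)=(1-w)^{-\nu-1}\omega(w).$$

For $\kappa=0$, both $\omega$ and $\chi$ mean $e^{-aw}$. Set

$$F(x)=\int_0^L w^xf(w)\,dw. \tag{3.1}$$

The path lies in the upper half-plane, and is the ray $\arg w=\pi/4$ when $\kappa\ge0$. The integral converges for $x$ in the interval $I$, where $I=(-1,\nu+a/\kappa)$ if $\kappa>0$ and $I=(-1,\infty)$ otherwise.

When $\nu=n$ is an integer, $F-\overline F$ is an integral around the pole $w=1$. Hence

$$\operatorname{Im}F(x)=\frac{(-1)^n\pi}{n!}\,\partial_w^n\bigl[w^x\omega(w)\bigr]_{w=1}. \tag{3.2}$$

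Apply Leibniz's rule with

$$\omega^{(j)}(1)=(-1)^j\omega(1)(1+\kappa)^{-j}\prod_{i=0}^{j-1}(a+i\kappa).$$

For the parameters in the table, (3.2) is then a nonzero constant multiple of $C_n$, $M_n$ or $K_n$, and $I$ contains all the zeros. For $M_n$, formula (3.2) holds for every $\beta>0$. The assumption $\gamma>\nu$ means $\beta>1$, and we remove this restriction in Section 5.

The product formula rests on a decomposition of

$$G(\tau)=\tau^{-\nu-1}\omega(-\tau).$$

Let $c_0^{-1}=\int_0^Lu^\nu\chi(u)\,du$, and put

$$G_+(\tau)=\frac{c_0}{\tau}\int_0^L\Bigl(1+\frac u\tau\Bigr)^{\nu}\chi(u)\,du,\qquad G_-(\tau)=c_0\int_0^1(1-u)^\nu\chi(-u\tau)\,du.$$

The function $G_+$ is holomorphic off the real interval $-L\le\tau\le0$. The function $G_-$ is holomorphic off $\Sigma=\{\tau\in\mathbb R:\kappa\tau\ge1\}$. If $\kappa<0$, we also define $G_-$ on $\Sigma=(-\infty,-L]$, by setting $\chi(u)=0$ for real $u\ge L$.

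The *real range* of $G_+$ is $(0,\infty)$. That of $G_-$ is $(-\infty,1/\kappa)$ if $\kappa>0$, and $\mathbb R$ otherwise.

**Lemma 3.1.**

1. *We have $G=G_++G_-$ off $(-\infty,0]\cup\Sigma$. If $\kappa<0$, then $G_-=-G_+$ on $\Sigma$, and both functions are continuous at $-L$.*
2. *On their real ranges, $G_\pm$ are positive and of class $C^2$. For $j=0,1,2$, they satisfy $G_\pm^{(j)}(\tau)=O(|\tau|^{-1-j})$ as $\tau\to\pm\infty$. Moreover,*

$$(\tau G_+)'<0<(\tau G_-)', \tag{3.3}$$

$$\bigl(\tau(1-\kappa\tau)G_\pm'\bigr)'=dG_\pm+(d\tau-\nu-1)G_\pm'. \tag{3.4}$$

*Proof.* For small $\tau>0$,

$$\tau^{\nu+1}(G_++G_-)=c_0\int_{-\tau}^L(\tau+u)^\nu\chi(u)\,du.$$

The substitution $u=-\tau+(1-\kappa\tau)r$ shows that the right-hand side is $\omega(-\tau)$. Analytic continuation gives the first identity. For $\kappa<0$, the identity on $\Sigma$ follows by rescaling $u$. Continuity at $-L$ follows for $G_+$ by dominated convergence, and then for $G_-$ because $G(\tau)\to0$ as $\tau\to-L$.

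Since $\nu>2$, the function

$$H(\sigma)=c_0\int_0^L(1+u\sigma)_+^\nu\,\chi(u)\,du$$

belongs to $C^2(\mathbb R)$, and $H,H'>0$. We have $\tau G_+=H(1/\tau)$ for $\tau>0$, and $\tau G_-=-H(1/\tau)$ for $\tau<0$. For $\tau>0$,

$$\tau G_-=c_0\int_0^\tau(1-u/\tau)^\nu\chi(-u)\,du,$$

and $G_-(0)>0$. These formulas give positivity, regularity, decay and (3.3).

Finally,

$$\partial_u\bigl[(\tau+u)^\nu(1+\kappa u)\chi(u)\bigr]=\bigl[\nu(1-\kappa\tau)(\tau+u)^{\nu-1}-a(\tau+u)^\nu\bigr]\chi(u).$$

Integration over $(0,L)$ gives

$$\tau(1-\kappa\tau)G_+'=(d\tau-\nu-1)G_+-c_0.$$

The function $G$ satisfies the corresponding homogeneous equation. By part 1, $G_-$ satisfies the same equation with $+c_0$ in place of $-c_0$. Differentiation gives (3.4). ∎

For $0<z<L$ and real $t$, put

$$s=1+\kappa z,\qquad \tau_\pm=\frac{1+z\pm2\sqrt z\cosh t}{(1+\kappa)s},\qquad B_\pm(z)=\int_{-\infty}^{\infty}G_\pm(\tau_\pm)\,dt.$$

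Each $\tau_\pm$ lies in the real range of $G_\pm$, so $B_\pm>0$. Define

$$R(z)=\frac{B_+(z)}{B_+(z)+B_-(z)},\qquad 0<z<L.$$

If $\kappa<0$, set $R=0$ on $[L,L^2)$.

**Proposition 3.2.** *There is a measure $m$ on $(0,L^2)$, with almost everywhere positive density, such that for $x\in I$,*

$$|F(x)|^2=\int z^x\,dm(z),\qquad \operatorname{Im}\bigl(F'(x)\overline{F(x)}\bigr)=\pi\int z^xR(z)\,dm(z).$$

*Proof.* Write $w_1=\sqrt z\,e^v$ and $w_2=\sqrt z\,e^{-v}$. We first show that

$$|F|^2=\int_0^{L^2}z^x\int_\Gamma f(w_1)f(w_2)\,dv\,dz,$$

$$\operatorname{Im}(F'\overline F)=\int_0^{L^2}z^x\int_\Gamma(-iv)f(w_1)f(w_2)\,dv\,dz \tag{3.5}$$

for a suitable path $\Gamma$. If $\kappa\ge0$, this is Fubini's theorem on the rays $\arg w_1=\pi/4$ and $\arg w_2=-\pi/4$, with $\Gamma=\mathbb R+i\pi/4$. The Jacobian is $1$, and $(\log w_1-\log w_2)/(2i)=-iv$.

Suppose that $\kappa<0$. For $0<\varepsilon<\pi/4$, let

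$$F_\varepsilon(x)=\int_0^Lw^x(1-we^{i\varepsilon})^{-\nu-1}\omega(w)\,dw,$$

taken along the real segment. Deforming the path upwards shows that $F_\varepsilon\to F$ and $F_\varepsilon'\to F'$ as $\varepsilon\to0$. Fubini's theorem gives the analogue of (3.5) for $F_\varepsilon$, with $v\in[-v_0,v_0]$ and $v_0=\log(L/\sqrt z)$.

Move this segment to the other three sides $\Gamma$ of the rectangle with vertices $\pm v_0$ and $\pm v_0+i\pi/4$. We use $|1-re^{i\eta}|\ge\sin\eta$ for $r>0$ and $0<\eta\le\pi/2$. On the top side, the product replacing $f(w_1)f(w_2)$ is bounded. At height $\eta$ on the right side we have $w_1=Le^{i\eta}$, so

$$|\omega(w_1)|\le\eta^\gamma,\qquad |1-w_1e^{i\varepsilon}|\ge L-1,\qquad |1-w_2e^{-i\varepsilon}|\ge\sin\eta.$$

The product is therefore $O(\eta^{\gamma-\nu-1})$, uniformly in $z$ and $\varepsilon$. The left side is symmetric. Since $\gamma>\nu$ and the length of $\Gamma$ is $O(1+|\log z|)$, dominated convergence proves (3.5).

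We now evaluate the inner integrals. If $\kappa<0$ and $L<z<L^2$, then $|w_1|,|w_2|>1$ in the rectangle, and $\Gamma$ can be collapsed to $[-v_0,v_0]$. There $f(w_1)f(w_2)$ is positive and even in $v$. The first inner integral is thus positive, and the second is zero.

For $0<z<L$, put

$$\tau=\frac{(1-w_1)(1-w_2)}{(1+\kappa)s},\qquad\text{so that}\qquad 1-\kappa\tau=\frac{(1+\kappa w_1)(1+\kappa w_2)}{(1+\kappa)s}. \tag{3.6}$$

On $\Gamma$ we then have

$$f(w_1)f(w_2)=\chi(1)\chi(z)\bigl(G_+(\tau)+G_-(\tau)\bigr).$$

Note that $\tau=\tau_-$ at $v=t$, and $\tau=\tau_+$ at $v=t+i\pi$.

By (3.6), $\tau$ avoids $\Sigma$ between $\Gamma$ and the real axis, except at the corners $\pm v_0$ when $\kappa<0$. We move the integral of $G_-$ down to the real axis. For $0<\operatorname{Im}v\le\pi$, $\tau$ avoids $(-\infty,0]$, and we move the integral of $G_+$ up to $\mathbb R+i\pi$.

The parts at infinity vanish. Indeed, $G_+=O(1/|\tau|)$. For $\kappa\ge0$, the same bound holds for $G_-$ in the region used, because $|\chi(\zeta)|\le\chi(\operatorname{Re}\zeta)$ for $\operatorname{Re}\zeta\ge0$. For $\kappa<0$, moving $G_+$ leaves the integral of $-G_+$ over the real half-lines $|v|>v_0$. By Lemma 3.1(1), this completes the integral of $G_-$ to all of $\mathbb R$.

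Since $\tau_\pm$ are even in $t$, we obtain

$$\int_\Gamma G(\tau)\,dv=B_++B_-,\qquad \int_\Gamma(-iv)G(\tau)\,dv=\pi B_+.$$

The proposition follows, with the first inner integral in (3.5) as the density of $m$. ∎

Thus $F$ has no zero in $I$, and its continuous argument has derivative $\pi\theta$, where

$$\theta(x)=\frac1\pi\operatorname{Im}\frac{F'(x)}{F(x)}=\frac{\int z^xR\,dm}{\int z^x\,dm}\in(0,1). \tag{3.7}$$

For $\nu=n$, formula (3.2) gives

$$\int_{x_k}^{x_{k+1}}\theta(x)\,dx=1,\qquad 1\le k\le n-1. \tag{3.8}$$

## 4. The Wronskian comparison

The sign of $R'$ on $(0,L)$ is that of

$$W=z(B_+'B_--B_+B_-').$$

It is governed by the affine function

$$\Lambda(z)=\nu+1-a+\bigl(a-(\nu+1)\kappa^2\bigr)z.$$

**Lemma 4.1.** *Let $\mu(z)=|(z-1)/s|^{2\nu+2}$. There is a continuous function $\Pi>0$ on $(0,L)$ such that*

$$(\mu W)'=-\frac{\mu\Lambda\Pi}{(z-1)s^2},\qquad z\ne1. \tag{4.1}$$

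*Proof.* Put

$$J_\pm=\int_{\mathbb R}G_\pm'(\tau_\pm)\,dt,\qquad E_\pm=\int_{\mathbb R}\tau_\pm G_\pm'(\tau_\pm)\,dt.$$

Lemma 3.1(2) justifies differentiation under the integral sign. We suppress the subscript $\pm$ until the last step. At fixed $t$,

$$2sz\,\partial_z\tau=\frac{z-1}{1+\kappa}+(1-\kappa z)\tau,$$

and therefore

$$2szB'=\frac{z-1}{1+\kappa}J+(1-\kappa z)E. \tag{4.2}$$

Regard $\tau$ as the function of $w_1,w_2$ in (3.6). Direct differentiation gives

$$s^2\tau_{w_1}\tau_{w_2}=\tau(1-\kappa\tau),\qquad s^2\tau_{w_1w_2}=1-2\kappa\tau.$$

Since $\partial_{w_1}\partial_{w_2}=\partial_zz\partial_z-(4z)^{-1}\partial_t^2$, it follows that

$$s^2\Bigl(\partial_zz\partial_z-\frac1{4z}\partial_t^2\Bigr)G_\pm(\tau)=\bigl(\tau(1-\kappa\tau)G_\pm'\bigr)'.$$

Integrate in $t$. The term containing $\partial_t^2$ disappears, and (3.4) yields

$$s^2(zB')'=dB+dE-(\nu+1)J. \tag{4.3}$$

Eliminating $J$ from (4.2) and (4.3), we find

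$$(z-1)\bigl[s^2(zB')'-dB\bigr]+2(\nu+1)(1+\kappa)szB'=\Lambda E.$$

Multiply the equation for $B_+$ by $B_-$, multiply that for $B_-$ by $B_+$, and subtract. This gives

$$(z-1)s^2W'+2(\nu+1)(1+\kappa)sW=-\Lambda\Pi,$$

where

$$\Pi=(E_-+B_-)B_+-(E_++B_+)B_-.$$

Now $E_\pm+B_\pm$ is the integral of $(\tau G_\pm)'$ evaluated at $\tau_\pm$. Hence (3.3) gives $\Pi>0$. Finally, $\mu'/\mu=2(\nu+1)(1+\kappa)/((z-1)s)$, which proves (4.1). ∎

**Proposition 4.2.** *On $(0,L)$ the following hold, with strict monotonicity on each part.*

1. *If $a>\nu+1$, then $R$ increases and then decreases. The first part may be absent.*
2. *If $\kappa<1$ and $\kappa_+^2(\nu+1)\le a\le\nu+1$, then $R$ decreases.*
3. *If $a<\kappa_+^2(\nu+1)$, then $R$ decreases and then increases. The second part may be absent.*

*Proof.* The function $\mu W$ vanishes at $z=1$. By (4.1), as $z$ moves away from $1$ in either direction, $\mu W$ decreases where $\Lambda>0$ and increases where $\Lambda<0$.

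Let $\kappa<1$, so that $\Lambda(1)=(\nu+1)(1-\kappa^2)>0$.

In case 1, $\Lambda$ increases and has its zero in $(0,1)$. Hence $W<0$ on $(1,L)$. On $(0,1)$, $W$ is either negative throughout, or positive and then negative.

In case 2, $\Lambda>0$ on $(0,L)$. For $\kappa\ge0$ both coefficients of $\Lambda$ are nonnegative. For $\kappa<0$ we use $\Lambda(0)\ge0$ and $\Lambda(L)=(1+\kappa)(\nu+1+\gamma)>0$. Hence $W<0$ for $z\ne1$.

In case 3, $\Lambda$ decreases and has its zero in $(1,\infty)$. Hence $W<0$ on $(0,1)$. On $(1,\infty)$, $W$ is either negative throughout, or negative and then positive.

If $\kappa=1$, then $\Lambda=(a-\nu-1)(z-1)$. Thus $W$ has the sign of $(a-\nu-1)(1-z)$, which gives cases 1 and 3. ∎

The shape of $R$ passes to $\theta$ by the variation-diminishing property of the kernel $z^x$; see Karlin [9]. We prove the form needed.

**Lemma 4.3.** *In case 2 of Proposition 4.2, $\theta$ decreases strictly on $I$. In case 1,*

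$$\theta(y_2)>\min\{\theta(y_1),\theta(y_3)\}\qquad\text{for }y_1<y_2<y_3\text{ in }I. \tag{4.4}$$

*In case 3, $1-\theta$ satisfies (4.4).*

*Proof.* By (3.7), $\theta'(x)$ is the covariance of $R$ and $\log z$ under the probability measure proportional to $z^xdm$. In case 2, $R$ is nonincreasing on $(0,L^2)$ and not almost everywhere constant. The covariance is therefore negative.

In case 1, suppose that $r=\theta(y_2)$ is at most both $\theta(y_1)$ and $\theta(y_3)$. Since $r$ is a mean of $R$, the sets $\{R>r\}$ and $\{R<r\}$ have positive measure. The first is an interval, with endpoints $z_1<z_2$ in $[0,\infty]$.

There are $A_1,A_3\ge0$ such that

$$h(z)=A_1z^{y_1}+A_3z^{y_3}-z^{y_2}$$

is negative on $(z_1,z_2)$ and positive outside its closure. For $0<z_1<z_2<\infty$, solve $h(z_1)=h(z_2)=0$. The solution is positive, and $z^{-y_2}h$ is strictly convex in $\log z$. If $z_1=0$, take $A_1=0$; if $z_2=\infty$, take $A_3=0$.

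Then $\int h(R-r)\,dm<0$. By (3.7) and the choice of $r$, the same integral is nonnegative, a contradiction. Case 3 follows by using $1-R$. ∎

## 5. Charlier, Meixner and Krawtchouk zeros

*Proof of Theorems 2.1 and 2.2.* Take $\nu=n$, and in the Meixner case assume first that $\beta>1$. By (3.8), $1/g_k$ is the mean of $\theta$ over $[x_k,x_{k+1}]$. If $\theta$ decreases strictly, the gaps therefore increase strictly.

Suppose that (4.4) holds, and let $2\le k\le n-2$. If $\theta(x_k)\le\theta(x_{k+1})$, then $\theta>\theta(x_k)$ on $(x_k,x_{k+1})$, and $\theta<\theta(x_k)$ to the left of $x_k$. Hence $g_k<g_{k-1}$. Otherwise the symmetric argument gives $g_k<g_{k+1}$. Thus the gaps form a valley. In the same way, they form a peak when $1-\theta$ satisfies (4.4).

For the Krawtchouk polynomials,

$$a>n+1\iff n+1<p(N+2),$$

$$a<\kappa^2(n+1)\iff n+1>(1-p)(N+2).$$

Lemma 4.3 now proves both theorems, apart from the case $p=1/2$, $n=N/2$ and the Meixner case with $\beta\le1$. In the former, self-duality and the generating function give

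$$\sum_{j=0}^N\binom NjK_n(j;1/2,N)u^j=(1-u^2)^{N/2}.$$

The zeros are therefore $1,3,\dots,N-1$.

Let $0<\beta<1$. For $\kappa=-c$, denote (3.1) by $F_{\nu,\gamma}$. Euler's integral gives

$$F_{\nu,\gamma}(x)=c^{-x-1}\frac{\Gamma(x+1)\Gamma(\gamma+1)}{\Gamma(x+\gamma+2)}\,{}_2F_1(\nu+1,x+1;x+\gamma+2;c^{-1}+i0).$$

By Euler's transformation of ${}_2F_1$, for $x>-\beta$ the quotient

$$\frac{F_{n,\,n+\beta-1}(x)}{F_{n+\beta-1,\,n}(x+\beta-1)}$$

is a nonzero constant times a positive function. The numerator and denominator thus have the same phase derivative.

The denominator has parameters $\nu=n+\beta-1>2$, $\gamma=n>\nu$ and $a=cn<\nu+1$. Section 3 and case 2 of Lemma 4.3 apply to it. Hence (3.8) holds with a strictly decreasing $\theta$, and the gaps increase strictly.

Finally, let $\beta\downarrow1$, and indicate the dependence on $\beta$ by a subscript. For $1<\beta\le2$, the function $\theta_\beta$ is decreasing, with values in $(0,1)$. Its integral to the right of the largest zero is at most $1$, since the phase reaches no further multiple of $\pi$.

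Away from the zeros of $M_n(x;1,c)$, the functions $\theta_\beta$ converge to $\theta_1=\pi^{-1}\operatorname{Im}(F_1'/F_1)$. This function is meromorphic near $I$ and bounded on $I$, so its singularities in $I$ are removable. It is nonincreasing, satisfies (3.8) by bounded convergence, and is integrable at infinity by Fatou's lemma. It is therefore analytic and nonconstant, and so decreases strictly. This completes the proof. ∎

*Proof of Corollary 2.3.* Put $\delta_k=g_k-g_{k-1}$. Symmetry gives $\delta_{n+1-k}=-\delta_k$. If $n<N/2$, the gaps form a valley, so $\delta_j\ge0$ implies $\delta_i>0$ for every $i>j$. If $k>(n+1)/2$ and $\delta_k\le0$, the choice $j=n+1-k$ gives a contradiction. For $n>N/2$ the signs are reversed, and for $n=N/2$ all the $\delta_k$ vanish. ∎

## 6. Symmetric Hahn zeros

Here we use the electrostatic form of the difference equation, as in Sánchez-Lara [16]. Comparing the forces on neighbouring particles is also the method of Georgakopoulos and Kolountzakis [6] for infinite equilibria.

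*Proof of Theorem 2.4.* Allow $N\ge n$ to be real, and put

$$y(x)=Q_n(x;\alpha,\alpha,N)={}_3F_2(-n,n+2\alpha+1,-x;\alpha+1,-N;1).$$

The zeros are symmetric about $N/2$. At each zero $x$, the difference equation [10, §9.5] gives

$$(x+\alpha+1)(N-x)\,y(x+1)+x(N+\alpha+1-x)\,y(x-1)=0. \tag{6.1}$$

Let $\mathcal N$ be the set of $N\ge n$ for which the zeros are simple and lie in $(0,N)$, all gaps exceed $1$, and the asserted inequalities hold. This set is open in $[n,\infty)$.

As $N\to\infty$, the points $1-2x_k/N$ tend to the zeros of $P_n^{(\alpha,\alpha)}$. The normal form of the equation for that polynomial has coefficient

$$\frac{(n+\alpha)(n+\alpha+1)}{1-t^2}+\frac{1-\alpha^2}{(1-t^2)^2},$$

which increases strictly with $|t|$. By Sturm's comparison theorem, $\mathcal N$ contains all large $N$. It remains to show that $\mathcal N$ is closed.

At a limit point, the zeros lie in $[0,N]$, the gaps are at least $1$, and $g_i$ is a nonincreasing function of $|i-n/2|$. If a gap equals $1$, repeated use of (6.1) shows that $0$ is a zero. If $0$ is a zero, (6.1) shows successively that $1,\dots,n$ are zeros, which is impossible. Thus the zeros lie in $(0,N)$ and the gaps exceed $1$.

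Taking logarithms in (6.1), we obtain for every $i$

$$\Bigl(\sum_{j\ne i}\int_{x_j-1}^{x_j+1}+\int_{-\alpha-1}^{0}+\int_N^{N+\alpha+1}\Bigr)\frac{dt}{x_i-t}=0. \tag{6.2}$$

For $i=n$, only the last integral is negative. Retaining just $j=n-1$ among the positive terms gives

$$\frac{\alpha+1}{N-x_n}>\frac2{g_{n-1}-1}.$$

Since $\alpha\le1$,

$$N-x_n<g_{n-1}-1. \tag{6.3}$$

Suppose that $g_{k-1}=g_k=g$ for some $k$ with $(n+1)/2<k\le n-1$. Let $\sigma$ be the sum of the indicator functions of $[-\alpha-1,0]$, of $[N,N+\alpha+1]$, and of $[x_j-1,x_j+1]$ for $|j-k|\ge2$. For $t>0$, put

$$\psi(t)=\sigma(x_k+t)-\sigma(x_k-t),\qquad \Psi(t)=\int_0^t\psi(u)\,du.$$

Both functions vanish on an interval $(0,g+\varepsilon)$.

Use (6.2) at $i=k$, and the sum of the equations at $i=k-1$ and $i=k+1$. The interactions among these three zeros cancel, leaving

$$\int_g^\infty\frac{\psi(t)}t\,dt=\int_g^\infty\frac{t\,\psi(t)}{t^2-g^2}\,dt=0.$$

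Integration by parts gives

$$\int_g^\infty\frac{\Psi(t)}{t^2}\,dt=\int_g^\infty\frac{\Psi(t)}{t^2}\,q(t)\,dt=0,\qquad q(t)=\frac{t^2(t^2+g^2)}{(t^2-g^2)^2}. \tag{6.4}$$

The function $q$ decreases strictly on $(g,\infty)$.

Put $D=n-k$, so that $k-1\ge D+1$. Write $r_j=x_{k+j}-x_k$ and $\ell_j=x_k-x_{k-j}$. The ordering of the gaps gives $r_j\le\ell_j$ for $j\le D$, and shows that $g_{n-1}$ is a smallest gap. By (6.3),

$$N-x_k<\ell_{D+1}-1=:t_1.$$

On $(0,t_1)$, the negative contributions to $\psi$ come only from $[\ell_j-1,\ell_j+1]$ with $2\le j\le D$. Each is matched by the positive contribution of $[r_j-1,r_j+1]$, which starts no later. Hence $\Psi\ge0$ on $(0,t_1]$.

Beyond $t_1$, the remaining part of $[r_j-1,r_j+1]$ lies in $[\ell_j-1,\ell_j+1]$. Since $\alpha\le1$, the remaining part of $[N-x_k,N-x_k+\alpha+1]$ lies in $[t_1,t_1+2]$, which is the interval belonging to $\ell_{D+1}$. Hence $\psi\le0$ on $(t_1,\infty)$. Moreover, $\Psi(\infty)=2(n+1-2k)<0$.

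There is consequently a $t_0>g$ with $\Psi\ge0$ before $t_0$ and $\Psi\le0$ after it. Then

$$\int_g^\infty\frac{\Psi(t)}{t^2}\bigl(q(t)-q(t_0)\bigr)\,dt>0,$$

which contradicts (6.4). Thus $\mathcal N$ is closed, and $\mathcal N=[n,\infty)$. ∎

## 7. Sharpness of the parameter regions

We use the following theorem of Kuijlaars and Van Assche [13]. Suppose that monic polynomials satisfy

$$P_{j+1}=(x-b_{j,n})P_j-u_{j,n}P_{j-1},\qquad u_{j,n}>0,$$

and that $b_{j,n}\to b(t)$ and $u_{j,n}\to u(t)$ as $j/n\to t$, with $b$ and $u$ continuous. Then the normalised zero counting measure of $P_n$ converges weakly to the average, over $0<t<1$, of the arcsine measures on $[b(t)-2\sqrt{u(t)},\,b(t)+2\sqrt{u(t)}]$.

*Proof of Proposition 2.5.* Divide the variable by $n$, and put $A(t)=\lambda+\kappa(1-t)$. The recurrences in [10] give

$$b(t)=\frac{A(t)+t}{1+\kappa},\qquad u(t)=\frac{tA(t)}{(1+\kappa)^2}.$$

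Expansion shows that

$$(1+\kappa)^2\bigl[4u(t)-(x-b(t))^2\bigr]=4xA(x)-\bigl[(1+\kappa)t-A(x)-x\bigr]^2.$$

Integrating the arcsine densities in $t$, we find that the points $x_k/n$ have limiting density

$$\varrho(x)=\frac1\pi\arccos\frac{\lambda-1+(1-\kappa)x}{2\sqrt{xA(x)}}$$

on the interval where $x>0$ and $A(x)>0$. The argument of $\arccos$ is truncated to $[-1,1]$.

If the gaps are monotone along a subsequence, the piecewise linear counting functions are concave or convex between the extreme zeros. The continuous density $\varrho$ is then monotone on the interior of the convex hull of its support.

If $\lambda>1$, then $\varrho$ vanishes near both ends of its interval of definition, so this is impossible. If $\lambda<\kappa_+^2$, that interval is $(0,1+\lambda/\kappa)$. The numerator is negative at both ends, so $\varrho=1$ near both. The total mass is $1$ and the interval has length greater than $1$, so $\varrho<1$ somewhere between. Again $\varrho$ is not monotone. ∎

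## 8. Concluding remarks

Theorems 2.1 and 2.2 answer the first question of Problem 1.1 for every degree and all admissible parameters. Condition (2.1) answers the second with explicit, asymptotically sharp thresholds. We do not claim that (2.1) is necessary at each finite degree. Outside (2.1), we determine the index of the turning point only for $p=1/2$.

The three families are governed by one mechanism. The reciprocal gaps are means of $\theta$, the function $\theta$ is a mean of $R$, and the Wronskian that determines $R'$ is driven by an affine function. This is why at most one turning point can occur.

The Hahn polynomials outside Theorem 2.4 are not covered. Their Jacobi limits can have several intervals of convexity and concavity [8, §4], so a complete classification for that family will need a different statement.
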